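\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Rr}{\mathbb R}
\newcommand{\Lie}{\mathcal{L}}
\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[Conn's theorem via the inverse function theorem]
{Conn's linearization theorem via the ordinary inverse function theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Conn's theorem on the smooth linearization of
Poisson structures with compact semisimple linear part. It uses averaging
over a compact group and the inverse function theorem in a Banach space,
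and needs neither Nash--Moser iteration nor the integration of Lie algebroids.
\end{abstract}
\maketitle

\section*{Introduction}

Let $M$ be a smooth manifold with a \textbf{Poisson bracket}, that is, a Lie
bracket $\{\cdot,\cdot\}$ on $C^\infty(M)$ which is a derivation in each
entry. Suppose that $x_0\in M$ is a \textbf{zero}, so that all brackets vanish
at $x_0$. In coordinates $x_1,\dots,x_n$ centered at $x_0$ we can write
\begin{equation}\label{eq:taylor}
\pi_{ij}:=\{x_i,x_j\}=c_{ijk}x_k+r_{ij}(x),\qquad r_{ij}(x)=O(|x|^2).
\end{equation}
Here and below, repeated indices are summed. The $c_{ijk}$ are the structure
constants of the \textbf{isotropy Lie algebra} $\gg=T^*_{x_0}M$ in the basis
$\eps_i=\dd_{x_0}x_i$. Discarding the $r_{ij}$ leaves a linear Poisson bracket
on $T_{x_0}M=\gg^*$. The original bracket is \textbf{linearizable} at $x_0$ if
some smooth diffeomorphism, from a neighborhood of $x_0$ onto a neighborhood
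of $0$, carries it to the linear one. The following result was conjectured by
Weinstein \cite{Wein} and proved by Conn \cite{Conn}.

\begin{theorem}\label{thm:main}
A smooth Poisson bracket is linearizable at every zero whose isotropy Lie
algebra is semisimple of compact type, i.e., has negative definite Killing form.
\end{theorem}

Two kinds of proof are known (see the recent survey \cite{Bur}). Conn's proof,
later streamlined by M\u{a}rcu\c{t} \cite[\S1.3]{MarThesis}, is a Nash--Moser
iteration, with smoothing operators and estimates in a whole scale of norms.
The geometric proof of Crainic and Fernandes \cite{CF} first shows that a
neighborhood of the zero is integrable by a proper Lie groupoid. It relies on
the foliated Banach manifold of cotangent paths, on a stability theorem for
that foliation, on the relation between symplectic realizations and
integrability, and on the Van Est theorem for groupoids.

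The proof given here starts as the one in \cite{CF} does, but uses none of
these tools. Let $G$ be the compact adjoint group of $\gg$. We perturb the
Maurer--Cartan form of $G$ to a family of solutions of a first order system on
$G$, one solution for each point near $x_0$. The nonlinear terms of this system
contain no derivatives, so the ordinary inverse function theorem is enough to
solve it. There are four steps:
\begin{description}
\item[Step 1] \emph{Reduction to a cohomological equation.} By Moser's
argument, it suffices to find a suitable primitive of one Poisson $2$-cocycle.
\item[Step 2] \emph{Reduction to a family of flat pairs.} A solution of the
system, which we call a flat pair, turns Poisson cocycles into closed forms on
$G$. Given an equivariant family of flat pairs, we can take primitives on $G$
and bring them back to $M$.
\item[Step 3] \emph{Construction of the family.} The inverse function theorem
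solves an integrated form of the system. Uniqueness makes the solutions
equivariant.
\item[Step 4] \emph{Flatness.} The Jacobi identity forces these solutions to
satisfy the system itself.
\end{description}

Each step occupies one section. Appendix 1 constructs, by averaging, the one
linear operator that we need. Appendix 2 describes the sources of the
argument. The main ones are \cite{CF}, from which Step 1 is taken, and
Kuranishi's method \cite{Kur}, which we follow in Steps 3 and 4 and which
\v{S}evera and \v{S}ira\v{n} \cite{SS} applied to the same system on
star-shaped domains.

\section*{Step 1: Reduction to a cohomological equation}

We work in a coordinate ball $U\subset\Rr^n$ centered at $x_0=0$. Write
$\partial_i=\partial/\partial x_i$ and
$\pi=\frac12\pi_{ij}\,\partial_i\wedge\partial_j$. The \textbf{Poisson
differential} $\dd_\pi$ is the degree one derivation of the algebra of
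multivector fields given by
\begin{equation}\label{eq:dpi}
\dd_\pi f=\pi_{ij}\,(\partial_jf)\,\partial_i,\qquad
\dd_\pi\partial_k=-\tfrac12(\partial_k\pi_{ij})\,\partial_i\wedge\partial_j .
\end{equation}
On vector fields it is $\dd_\pi Y=-\Lie_Y\pi$, and the Jacobi identity gives
the familiar relations $\dd_\pi\pi=0$ and $\dd_\pi^2=0$. Let $E=x_i\partial_i$
be the Euler vector field and put
\[ \sigma:=\pi-\dd_\pi E,\qquad\text{so that}\qquad
\sigma_{ij}=E(\pi_{ij})-\pi_{ij}. \]
Then $\dd_\pi\sigma=0$, and $\sigma=O(|x|^2)$ by \eqref{eq:taylor}.

\begin{proposition}\label{prop:moser}
Suppose that near $0$ there is a smooth vector field $Y$ with
\begin{equation}\label{eq:cohom}
\dd_\pi Y=\sigma,\qquad Y=O(|x|^2).
\end{equation}
Then $\pi$ is linearizable at $0$.
\end{proposition}

\begin{proof}
Define $\pi^t_{ij}(x)=t^{-1}\pi_{ij}(tx)$ and $Y^t_i(x)=t^{-2}Y_i(tx)$ for
$0<t\le1$. By Taylor's formula both extend smoothly to $t=0$, and $\pi^0$ is
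the linear part of $\pi$. The chain rule gives
\[ \Big(\frac{\dd\pi^t}{\dd t}+\Lie_{Y^t}\pi^t\Big)_{ij}(x)
=t^{-2}\,(\sigma+\Lie_Y\pi)_{ij}(tx)=0 . \]
As $Y^t$ vanishes at the origin, its flow $\psi_t$ fixes $0$ and exists near
$0$ for all $t\in[0,1]$. The identity above says that $\psi_t^*\pi^t$ is
constant in $t$. Hence $\psi_1^*\pi=\pi^0$.
\end{proof}

\section*{Step 2: Reduction to a family of flat pairs}

From now on $\gg$ is semisimple of compact type. After a linear change of
coordinates, the basis $\eps_i$ is orthonormal for minus the Killing form. Then
$c_{ijk}$ is totally skew-symmetric. We use this basis to identify $\gg$ with
$\Rr^n$, so that $U\subset\gg$.

Let $G\subset SO(n)$ be the identity component of the automorphism group of
$\gg$. It is compact, and its Lie algebra is $\ad\gg\cong\gg$ because every
derivation of $\gg$ is inner. We write $e$ for the unit of $G$, $L_b$ for left
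translation by $b$, and $g$ for the inclusion $G\to SO(n)$, viewed as a
matrix-valued function. For $\gg$-valued forms we put
$[\alpha,\beta]_k=c_{ijk}\,\alpha_i\wedge\beta_j$. The left-invariant
\textbf{Maurer--Cartan form} $\lambda=\lambda_i\eps_i$ satisfies
\begin{equation}\label{eq:mc}
g^{-1}\dd g=\ad_\lambda,\qquad \dd\lambda+\tfrac12[\lambda,\lambda]=0 .
\end{equation}
All norms of forms on $G$ are taken with respect to a bi-invariant metric, and
$\|\cdot\|$ denotes the supremum norm.

We will use two facts about forms on $G$. The first is proved in Appendix 1.

\begin{lemma}\label{lem:h}
There are linear operators $h$, from continuous $p$-forms on $G$ to continuous
$(p-1)$-forms, for $p=1,2,3$, such that:
\begin{enumerate}[(i)]
\item $h$ commutes with $L_b^*$ for all $b\in G$;
\item $h$ is bounded from $C^m$ forms to $C^m$ forms, for each $m\ge0$;
\item $\dd h\alpha+h\dd\alpha=\alpha$ for every $C^1$ form $\alpha$ of degree
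$1$ or $2$.
\end{enumerate}
\end{lemma}

The second is the standard \emph{smoothness of substitution}: if $f$ is a
smooth function on an open set $O\subset\Rr^m$, then $w\mapsto f\circ w$ is a
smooth map $C^2(G,O)\to C^2(G)$, with derivative $z\mapsto f'(w)z$. Indeed, by
Taylor's formula the $C^2$ norm of $f(w+z)-f(w)-f'(w)z$ is $O(\|z\|_{C^2}^2)$,
and the same argument applies to the derivatives of $f$. We apply this to forms
by expanding them in the coframe $\lambda_i$.

A \textbf{pair} $(u,\theta)$ will mean a map $u:G\to U$ together with a
$\gg$-valued $1$-form $\theta$ on $G$, both of class $C^2$. A pair defines an
algebra homomorphism $\Phi$, from smooth multivector fields defined near $u(G)$
to $C^2$ forms on $G$:
\[ \Phi(f\,\partial_{i_1}\wedge\dots\wedge\partial_{i_p})
=f(u)\,\theta_{i_1}\wedge\dots\wedge\theta_{i_p}. \]
Its failure to be a chain map is $S:=\dd\circ\Phi-\Phi\circ\dd_\pi$. By
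\eqref{eq:dpi}, the values of $S$ on the generators are
\begin{equation}\label{eq:FK}
\begin{aligned}
F_k&:=S(x_k)=\dd u_k-\pi_{ik}(u)\,\theta_i,\\
K_k&:=S(\partial_k)=\dd\theta_k
 +\tfrac12(\partial_k\pi_{ij})(u)\,\theta_i\wedge\theta_j .
\end{aligned}
\end{equation}
These determine $S$, because the chain rule and the Leibniz rule give
\begin{equation}\label{eq:leibniz}
\begin{aligned}
S(f)&=(\partial_lf)(u)\,F_l,\\
S(P\wedge Q)&=S(P)\wedge\Phi(Q)+(-1)^{\deg P}\,\Phi(P)\wedge S(Q).
\end{aligned}
\end{equation}
We call the pair \textbf{flat} if $F=0$ and $K=0$. Thus a flat pair satisfies
$\dd\circ\Phi=\Phi\circ\dd_\pi$.

For example, $(0,\lambda)$ is flat. If $\pi$ is linear, then so is
$(g^{-1}v,\lambda)$ for every $v\in U$. The next theorem says that this family
survives the addition of the terms $r_{ij}$.

\begin{theorem}\label{thm:family}
There are an open ball $B\subset\gg$ centered at $0$ and pairs
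$(u^v,\theta^v)$, for $v\in B$, such that:
\begin{enumerate}[(a)]
\item $v\mapsto(u^v,\theta^v)$ is a $C^\infty$ map for the $C^2$ norm, with
$(u^0,\theta^0)=(0,\lambda)$ and $u^v(e)=v+O(|v|^2)$;
\item $L_b^*u^v=u^{b^{-1}v}$ and $L_b^*\theta^v=\theta^{b^{-1}v}$ for all
$b\in G$;
\item every pair $(u^v,\theta^v)$ is flat.
\end{enumerate}
\end{theorem}

Balls centered at $0$ are $G$-invariant, so (b) makes sense and we are free to
shrink $B$. Theorem \ref{thm:family} is proved in Steps 3 and 4. We first check
that it is all we need.

\begin{proposition}\label{prop:primitive}
Given a family as in Theorem \ref{thm:family}, equation \eqref{eq:cohom} has a
smooth solution near $0$.
\end{proposition}

\begin{proof}
By (a), we can shrink $B$ so that $\phi(v):=u^v(e)$ is a diffeomorphism from
$B$ onto a neighborhood $V$ of $0$, and so that
$\theta^v_1(e),\dots,\theta^v_n(e)$ is a basis of $T_e^*G$ for all $v\in B$.
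By (b), $u^v(b)=\phi(b^{-1}v)\in V$. So the homomorphism $\Phi_v$ of the pair
$(u^v,\theta^v)$ is defined on multivector fields on $V$. It satisfies
$L_b^*\circ\Phi_v=\Phi_{b^{-1}v}$ by (b), and it is a chain map by (c).

In particular the $2$-form $\Phi_v(\sigma)$ is closed. Put
$\beta_v:=h\,\Phi_v(\sigma)$. By Lemma \ref{lem:h},
\[ \dd\beta_v=\Phi_v(\sigma),\qquad L_b^*\beta_v=\beta_{b^{-1}v}. \]
The map $v\mapsto\beta_v$ is smooth, by (a) and the smoothness of substitution.
Also $\|\beta_v\|=O(|v|^2)$, since $\sigma=O(|x|^2)$ and $\|u^v\|=O(|v|)$.
Therefore the formula
\[ Y_k(\phi(v))\,\theta^v_k(e)=\beta_v(e) \]
defines a smooth vector field $Y=Y_k\partial_k$ on $V$, with $Y=O(|x|^2)$.

The forms $\gamma_v:=\Phi_v(Y)-\beta_v$ all vanish at $e$, by the definition of
$Y$. Since $L_b^*\gamma_v=\gamma_{b^{-1}v}$, they vanish at every $b\in G$.
Hence
\[ \Phi_v(\dd_\pi Y)=\dd\Phi_v(Y)=\dd\beta_v=\Phi_v(\sigma). \]
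Evaluate this at $e$. As the $\theta^v_k(e)$ form a basis, we get
$\dd_\pi Y=\sigma$ at $\phi(v)$, which is an arbitrary point of $V$.
\end{proof}

\section*{Step 3: Construction of the family}

In this section we construct pairs satisfying (a) and (b). For a $\gg$-valued
form $\alpha$ on $G$, put
\[ D\alpha:=g^{-1}\dd(g\alpha)=\dd\alpha+[\lambda,\alpha],\qquad
H\alpha:=g^{-1}h(g\alpha), \]
where $h$ acts on each component. Then $D^2=0$, and $D(g^{-1}v)=0$ for constant
$v\in\gg$. By Lemma \ref{lem:h}, $H$ is bounded in each $C^m$ norm and
\begin{equation}\label{eq:DH}
DH+HD=\id\qquad\text{on $C^1$ forms of degree $1$ or $2$.}
\end{equation}
Moreover $H$ commutes with $L_b^*$, since $L_b^*g=bg$ and the constant matrix
$b$ commutes with $h$.

Write $\theta=\lambda+a$ and insert \eqref{eq:taylor} into \eqref{eq:FK}. Using
\eqref{eq:mc} and the identity $-c_{ikl}u_l\theta_i=[\theta,u]_k$, we find that
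$F=F_k\eps_k$ and $K=K_k\eps_k$ are given by
\begin{equation}\label{eq:split}
F=Du+N_1(u,a),\qquad K=Da+N_2(u,a),
\end{equation}
where
\begin{align*}
N_1(u,a)&=[a,u]-r_{ik}(u)\,\theta_i\,\eps_k,\\
N_2(u,a)&=\tfrac12[a,a]
 +\tfrac12(\partial_kr_{ij})(u)\,\theta_i\wedge\theta_j\,\eps_k .
\end{align*}
Let $W$ be the Banach space of all $(u,a)$, where $u$ is a $\gg$-valued
function and $a$ is a $\gg$-valued $1$-form on $G$, both of class $C^2$. The
expressions $N_1$ and $N_2$ involve no derivatives of $u$ or $a$. By the
smoothness of substitution, the \textbf{Kuranishi map}
\[ \kappa(u,a):=\big(u+HN_1(u,a),\ a+HN_2(u,a)\big) \]
is therefore a smooth map from a ball around $0$ in $W$ to $W$. It commutes
with each $L_b^*$, because $H$ does and $\lambda$ is left-invariant.

Since $r_{ij}=O(|x|^2)$, both $N_1$ and $N_2$ vanish at $0$, the derivative of
$N_1$ at $0$ is zero, and the derivative of $N_2$ at $0$ depends only on the
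$u$-component. So $\kappa(0)=0$ and
\[ \kappa'(0)(u,a)=(u,\ a+Tu) \]
for a bounded operator $T$. This map has the bounded inverse
$(u,a)\mapsto(u,a-Tu)$. By the inverse function theorem, $\kappa$ restricts to a
$C^\infty$ diffeomorphism from an open ball $W_0$ centered at $0$ onto a
neighborhood of $0$ in $W$. For $v$ in a small ball $B$, define
$(u^v,a^v)\in W_0$ and $\theta^v$ by
\begin{equation}\label{eq:def}
\kappa(u^v,a^v)=(g^{-1}v,\,0),\qquad \theta^v:=\lambda+a^v .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:family}, parts (a) and (b)]
The map $v\mapsto(u^v,a^v)$ is smooth and vanishes at $0$. The formula for
$\kappa'(0)$ gives $u^v=g^{-1}v+O(|v|^2)$. This proves (a). The isometry
$L_b^*$ preserves $W_0$, and
\[ \kappa\big(L_b^*(u^v,a^v)\big)=L_b^*(g^{-1}v,0)=(g^{-1}b^{-1}v,0)
=\kappa\big(u^{b^{-1}v},a^{b^{-1}v}\big). \]
Since $\kappa$ is injective on $W_0$, this proves (b).
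\end{proof}

\section*{Step 4: Flatness}

It remains to show that the pairs \eqref{eq:def} are flat. The Jacobi identity
for $\pi$ enters through the following Bianchi identities.

\begin{lemma}\label{lem:bianchi}
For any pair $(u,\theta)$, the $C^1$ forms $F$ and $K$ satisfy
\begin{align*}
(DF)_k&=\big((\partial_l\pi_{ik})(u)\,\theta_i-c_{ikl}\lambda_i\big)\wedge F_l
 -\pi_{ik}(u)\,K_i,\\
(DK)_k&=\tfrac12(\partial_l\partial_k\pi_{ij})(u)\,
 F_l\wedge\theta_i\wedge\theta_j
 -\big((\partial_k\pi_{ij})(u)\,\theta_i-c_{ijk}\lambda_i\big)\wedge K_j .
\end{align*}
\end{lemma}

\begin{proof}
From $\dd^2=0$ and $\dd_\pi^2=0$ we get $\dd\circ S=-S\circ\dd_\pi$. Apply this
to $x_k$ and to $\partial_k$, and expand with \eqref{eq:leibniz}:
\begin{align*}
\dd F_k&=-S(\pi_{ik}\,\partial_i)
 =(\partial_l\pi_{ik})(u)\,\theta_i\wedge F_l-\pi_{ik}(u)\,K_i,\\
\dd K_k&=\tfrac12S\big((\partial_k\pi_{ij})\,\partial_i\wedge\partial_j\big)\\
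 &=\tfrac12(\partial_l\partial_k\pi_{ij})(u)\,F_l\wedge\theta_i\wedge\theta_j
 -(\partial_k\pi_{ij})(u)\,\theta_i\wedge K_j .
\end{align*}
Now add $[\lambda,F]_k=-c_{ikl}\,\lambda_i\wedge F_l$ to the first equation and
$[\lambda,K]_k=c_{ijk}\,\lambda_i\wedge K_j$ to the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}, part (c)]
We drop the superscript $v$. Applying $D$ to \eqref{eq:def} gives $Du=-DHN_1$
and $Da=-DHN_2$. Applying $D$ to \eqref{eq:split} gives $DF=DN_1$ and
$DK=DN_2$. So, by \eqref{eq:split} and \eqref{eq:DH},
\[ F=N_1-DHN_1=HDN_1=HDF,\qquad\text{and likewise}\qquad K=HDK. \]
By (a), $\|u\|$ and $\|\theta-\lambda\|$ are $O(|v|)$. In view of
\eqref{eq:taylor}, the same is true of $\pi_{ik}(u)$ and of the two $1$-forms
in large parentheses in Lemma \ref{lem:bianchi}. Since $H$ is bounded in the
supremum norm, there is a constant $C$ such that, for all small $v$,
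\[ \|F\|\le C|v|\,\big(\|F\|+\|K\|\big),\qquad
\|K\|\le C\|F\|+C|v|\,\|K\| . \]
If $C|v|\le\frac12$, the second inequality gives $\|K\|\le2C\|F\|$, and then
the first gives $\|F\|\le C(1+2C)|v|\,\|F\|$. After shrinking $B$, we conclude
that $F=0$ and $K=0$.
\end{proof}

Theorem \ref{thm:main} now follows from Theorem \ref{thm:family} and
Propositions \ref{prop:moser} and \ref{prop:primitive}.

\begin{remark}
A change of coordinates acts on $\pi$ through its first derivatives in all
directions, including those transverse to the symplectic leaves. This is the
source of the loss of derivatives in Conn's scheme. In \eqref{eq:FK} the
unknowns are differentiated only along $G$, and their derivatives appear
linearly. The point of $M$ is just a parameter. For this reason one space of
$C^2$ forms is enough to produce a $C^\infty$ vector field $Y$.
\end{remark}

\section*{Appendix 1: An invariant homotopy operator}

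Lemma \ref{lem:h} comes from the classical proof that invariant forms compute
the cohomology of a compact connected group \cite{CE}. One only has to keep
track of the homotopy.

\begin{proof}[Proof of Lemma \ref{lem:h}]
Write $R_b$ for right translation by $b$. The left-invariant vector field
$\xi^L$ of $\xi\in\gg$ has flow $R_{\exp t\xi}$. By Cartan's formula, on $C^1$
forms we have
\[ R_{\exp\xi}^*-\id=\dd q_\xi+q_\xi\dd,\qquad\text{where}\quad
q_\xi\alpha:=\int_0^1R_{\exp t\xi}^*\,(\iota_{\xi^L}\alpha)\,\dd t . \]
The operators $q_\xi$ commute with left translations. They are bounded in each
$C^m$ norm, uniformly for $\xi$ in a bounded set.

The cut locus of $e$ for the bi-invariant metric is a closed set of measure
zero. For $b$ outside it, let $\log b\in\gg$ be the initial velocity of the
shortest geodesic $[0,1]\to G$ from $e$ to $b$. The function $\log$ is
continuous and bounded, and $\exp(\log b)=b$. Using the normalized Haar
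measure, put
\[ A\alpha:=\int_GR_b^*\alpha\,\dd b,\qquad
q\alpha:=\int_Gq_{\log b}\,\alpha\,\dd b . \]
Both operators commute with left translations. Differentiation under the
integral sign shows that they are bounded in each $C^m$ norm, and that on $C^1$
forms
\[ \dd A=A\dd,\qquad A-\id=\dd q+q\dd . \]

The operator $A$ takes values in the finite-dimensional complex $I$ of
right-invariant forms, which is isomorphic to the Chevalley--Eilenberg complex
$\wedge\gg^*$. This complex is exact in degrees $1$ and $2$ (Whitehead's
lemmas). Indeed, a $1$-cocycle vanishes on $[\gg,\gg]=\gg$. A $2$-cocycle has
the form $\langle\delta\,\cdot,\cdot\rangle$, where $\langle\cdot,\cdot\rangle$
is the Killing form and $\delta$ is a derivation; then $\delta=\ad_\xi$ for
some $\xi$, and the cocycle is the coboundary $\langle\xi,[\cdot,\cdot]\rangle$.

Left translations act on $I$ by orthogonal chain maps. Define $h_0:I\to I$ to
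be zero on $(\im\dd)^\perp$ and, on $\im\dd$, to be the inverse of
$\dd:(\ker\dd)^\perp\to\im\dd$. Then $h_0$ commutes with left translations, and
$\dd h_0+h_0\dd=\id$ on $I$ in degrees $1$ and $2$. The operator $h:=h_0A-q$
satisfies (i) and (ii), and in degrees $1$ and $2$ we have
$\dd h+h\dd=A-(A-\id)=\id$.
\end{proof}

\section*{Appendix 2: Remarks on earlier work}

Conn's analytic method has been carried well beyond Theorem \ref{thm:main}.
Monnier and Zung \cite{MZ} used it to obtain smooth Levi decompositions, and
M\u{a}rcu\c{t} \cite{Mar} to prove rigidity around Poisson submanifolds. We do
not address these extensions here.

Our overall plan is that of Crainic and Fernandes \cite{CF}: use Moser's
argument to reduce to a linear equation, and solve that equation on compact
manifolds lying over the symplectic leaves. Proposition \ref{prop:moser} is
contained in their first step, for which they credit Ginzburg and Weinstein
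\cite{GW}. It can also be read as the linearization of the Euler-like vector
field $E+Y$; see \cite{Mein}. In \cite{CF} the compact manifolds are the source
fibers of a groupoid, obtained from the integrability theory of
\cite{CF1,CF2}, and the linear equation is solved by the vanishing and Van Est
theorems of \cite{Cra}. Once a proper groupoid is available, one can instead
conclude by linearizing it \cite{Zung,CS,Mein}, but that route still needs the
groupoid as input. In our proof the flat pairs stand in for the source fibers,
and their equivariance stands in for the groupoid multiplication.
Proposition \ref{prop:primitive} then does the work of the two theorems from
\cite{Cra}.

In invariant terms, a flat pair is a Lie algebroid morphism $TG\to T^*M$. The
equations $F=K=0$ have the form of the field equations of the Poisson sigma
model. For this interpretation, and for the use of the operator $S$, see
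Bojowald, Kotov and Strobl \cite{BKS}.

The device of inverting $\id+HN$, and then recovering the Maurer--Cartan
equation from the Bianchi identity, is due to Kuranishi \cite{Kur}. The work
closest to Steps 3 and 4 is that of \v{S}evera and \v{S}ira\v{n}
\cite[\S4]{SS}. They use a Kuranishi map on Banach spaces of $C^r$ forms to
describe morphisms from the tangent bundle of a star-shaped domain to an
$L_\infty$-algebroid, with $h$ the operator of the Poincar\'e lemma. Together
with a gauge condition taken from Getzler \cite{Get}, this yields local
integrations. What we add is to work on the whole compact group, around its
Maurer--Cartan form, with a translation-invariant $h$, and to observe that the
resulting equivariance solves \eqref{eq:cohom} directly. To our knowledge this
route to Conn's theorem is new.

\end{document}
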